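\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\I}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exactly how flat is flat? The domains of attraction of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

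\begin{abstract}
We characterize the domains of attraction for the long time fluctuations of the Kardar--Parisi--Zhang (KPZ) equation. For an arbitrary deterministic initial measure, the rescaled height at a single point converges in distribution if and only if the rescaled initial data satisfy a large deviation principle whose rate function is a multiple of a square root on each half-line. This identifies all possible limit laws and gives explicit necessary and sufficient conditions for GOE and GUE fluctuations. Converses are also proved along sequences of times and for random data. No growth condition is assumed.

The proofs rest on an inverse theorem: the one-point laws of the KPZ fixed point at one time, on an arbitrarily short interval, determine its initial condition. To obtain it we show that high exponential moments of the height solve a heat equation up to a superexponentially small error.
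\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

The Hopf--Cole solution of the \emph{KPZ equation} \cite{KPZ} is the height function $\log Z$, where
\[
\partial_tZ=\tfrac12\partial_x^2Z+\xi Z,\qquad Z(0,\cdot)=\mu,
\]
and $\xi$ is space-time white noise. We allow $\mu$ to be any nonzero, locally finite, non-negative Borel measure on $\R$. The solution is $Z(t,x)=\int Z(t,x|y)\,\mu(dy)\in(0,\infty]$, where $Z(t,x|y)$ is the jointly continuous fundamental solution \cite{AJRS}. Put $a=a_t=2^{-1/3}t^{1/3}$ and
\begin{equation}\label{eq:H}
H_t(s,x)=a^{-1}\big(\log Z(st,2a^2x)+\tfrac1{24}st\big),\qquad H_t(x)=H_t(1,x).
\end{equation}
The limit law of $H_t(0)$ as $t\to\infty$ depends on $\mu$. It is the Tracy--Widom law $F_{\rm GUE}(r)$ for \emph{curved} data $\mu=\delta_0$ \cite{ACQ}, and $F_{\rm GOE}(4^{1/3}r)$ for \emph{flat} data $\mu=dx$ \cite{QS,Vir}. It is the Baik--Rains law for \emph{stationary} data $\mu=e^{B(x)}dx$, with $B$ a two-sided Brownian motion \cite{BCFV}.

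Quastel and Remenik \cite{QR} asked which other measures lead to these limits. Their main theorem \cite[Thm.~1.5]{QR} says that, under growth conditions, a large deviation principle for the rescaled data is sufficient to fix the asymptotic fluctuations. They deduced that the transition between curved and flat takes place at heights of order $-|x|^{1/2}$. Their limit was expressed through subsequential limits of the narrow wedge solution, using \cite{CH}. Related results for last passage percolation appear in \cite{CLW,CFS}.

The limit has since been identified. The KPZ fixed point was constructed in \cite{MQR} and the directed landscape in \cite{DOV}. Convergence of the KPZ equation to the former was proved by Quastel and Sarkar \cite{QS} and by Vir\'ag \cite{Vir}, and convergence to the latter by Wu \cite{Wu}.

All of these results give sufficient conditions. They do not say whether GOE fluctuations force the data to be flat, whether the heights can converge when the data do not, or whether different rate functions can produce the same one-point laws. We answer these questions here. The ``if'' parts of our theorems follow from \cite{Wu} by the Laplace method of \cite{QR}. The new content lies in the ``only if'' parts and in the inverse theorem behind them, for which we know of no earlier counterpart.

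\subsection{Necessary and sufficient criteria}\label{sub:crit}

Rescale the data by $\mu_t(B)=\mu(2a^2B)$, and let
\[
\Lambda_t(s,x)=a^{-1}\log\int e^{-a(x-y)^2/s}\mu_t(dy),\qquad \Lambda_t(x)=\Lambda_t(1,x).
\]
Up to a vanishing error, $\Lambda_t$ is the rescaled height for the heat equation without noise.

Let $\cU$ be the set of all upper semicontinuous $h:\R\to[-\infty,\infty)$. For $\psi$ in $C_c^+$, the set of continuous non-negative functions of compact support, write $\langle\psi,h\rangle=\max_y\psi(y)e^{h(y)}$. Countably many of these numbers determine $h$.

\begin{defn}
Measures $\nu_n$, with speeds $a_n\to\infty$, have \emph{profile} $h\in\cU$ if
\[
\|\psi\|_{L^{a_n}(\nu_n)}\longrightarrow\langle\psi,h\rangle\qquad\text{for all }\psi\in C_c^+.
\]
Random measures have a (random) \emph{profile in distribution} if this convergence holds in distribution, jointly for any finitely many $\psi$. The speed of $\mu_t$ is always $a_t$.
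\end{defn}

Having profile $h$ is equivalent to the weak large deviation principle with rate function $-h$:
\begin{equation}\label{eq:ldp}
\limsup a_n^{-1}\log\nu_n(C)\le\sup_Ch,\qquad \liminf a_n^{-1}\log\nu_n(O)\ge\sup_Oh
\end{equation}
for compact $C$ and open $O$. One direction follows by bounding indicator functions by test functions, and the other by covering the support of $\psi$ with small intervals.

Let $\cL(y;s,x)$ denote the directed landscape from position $y$ at time $0$ to position $x$ at time $s$. The \emph{KPZ fixed point} started from $h\in\cU$ and its noiseless analogue are
\[
\fh(s,x;h)=\sup_y\{\cL(y;s,x)+h(y)\},\qquad Q_sh(x)=\sup_y\{h(y)-(x-y)^2/s\}.
\]
With $\cA$ the Airy$_2$ process, $\fh(s,x;h)$ has, for fixed $(s,x)$, the law of
\begin{equation}\label{eq:X}
X_h(s,x)=\sup_y\big\{s^{1/3}\cA(s^{-2/3}(y-x))-(y-x)^2/s+h(y)\big\}.
\end{equation}

For $b=(b_-,b_+)\in[-\infty,\infty)^2$ define the \emph{square root profile} by $\fs_b(0)=0$ and $\fs_b(\pm y)=b_\pm\sqrt y$ for $y>0$. Let $F_b$ be the distribution function of $X_{\fs_b}(1,0)$. These laws were introduced in \cite[Ex.~1.12]{QR}. They include $F_{(-\infty,-\infty)}=F_{\rm GUE}$ and, by Johansson's identity \cite{Joh}, $F_{(0,0)}(r)=F_{\rm GOE}(4^{1/3}r)$. Our first result says that no other law can arise from deterministic data.

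\begin{thm}\label{thm:main}
For deterministic $\mu$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $H_t(0)$ converges in distribution, as $t\to\infty$, to a real random variable.
\item For some $b\in[-\infty,\infty)^2$, every $c>1$ and both signs,
\[
\lim_{r\to\infty}\sqrt{2/r}\,\log\mu\big(\pm[r,cr]\big)=\max\{b_\pm,\,b_\pm\sqrt c\}.
\]
\item For some $b\in[-\infty,\infty)^2$, the measures $\mu_t$ have profile $\fs_b$.
\end{enumerate}
In this case $b$ is the same in {\rm(ii)} and {\rm(iii)}, the limit law is $F_b$, and the space-time process $H_t(s,x)$ converges to $\fh(s,x;\fs_b)$ in finite-dimensional distributions. Moreover, $F_b=F_{b'}$ if and only if $\{b_-,b_+\}=\{b'_-,b'_+\}$.
\end{thm}

Thus convergence at one point already forces convergence of the whole field. The two extreme cases read as follows.

\begin{cor}\label{cor:main}
Let $\mu$ be deterministic.
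\begin{enumerate}[label=\normalfont\arabic*.]
\item {\rm(Flat)} $\pp(H_t(0)\le r)\to F_{\rm GOE}(4^{1/3}r)$ for all $r$ if and only if, for every $c>1$ and both signs, $\log\mu(\pm[R,cR])=o(\sqrt R)$ as $R\to\infty$.
\item {\rm(Curved)} $\pp(H_t(0)\le r)\to F_{\rm GUE}(r)$ for all $r$ if and only if $R^{-1/2}\log\mu(\{|y|\ge R\})\to-\infty$ as $R\to\infty$.
\end{enumerate}
\end{cor}

\begin{ex}[\bf Sparse combs]
Let $\mu=\sum_n(\delta_{x_n}+\delta_{-x_n})$, where $x_n\uparrow\infty$ and $\log n=o(\sqrt{x_n})$. If $x_{n+1}/x_n\to1$ the fluctuations are GOE. Otherwise $H_t(0)$ has no limit law. So $x_n=e^{\sqrt n}$ is flat, while $x_n=2^n$ belongs to no domain of attraction.
\end{ex}

If time is restricted to a sequence, or the data depend on time, profiles need not be self-similar. The next theorem covers this situation. It includes arbitrary centerings, since each $\mu^n$ may be multiplied by a constant.

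\begin{thm}\label{thm:seq}
Let $\mu^n$ be deterministic initial measures, $t_n\to\infty$, and $I$ a nonempty open interval. Write $H_n$, $\Lambda_n$ and $\nu_n$ for $H_{t_n}$, $\Lambda_{t_n}$ and $\mu_{t_n}$ computed from $\mu^n$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For each $x\in I$, $H_n(x)$ converges in distribution to a real random variable.
\item $\nu_n$ has a profile $h\not\equiv-\infty$, and $\limsup_n\Lambda_n(x)<\infty$ for each $x\in I$.
\end{enumerate}
In this case $H_n(x)$ converges to $\fh(1,x;h)$, jointly for finitely many $x\in I$. Two such sequences have the same limit law at every $x\in I$ if and only if they have the same profile.
\end{thm}

The last assertion is the converse of \cite[Cor.~1.9]{QR} for deterministic data. We turn now to random data, always independent of $\xi$.

\begin{thm}\label{thm:random}
Let $\mu$ be random and let $t\to\infty$.
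\begin{enumerate}[label=\normalfont\arabic*.]
\item The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $H_t(\cdot)$ converges in finite-dimensional distributions to a real-valued process.
\item $\Lambda_t(\cdot)$ converges in finite-dimensional distributions to a real-valued process.
\item $\Lambda_t(0)$ is bounded above in probability, and $\mu_t$ has a profile $\fg$ in distribution.
\end{enumerate}
The limit in {\rm(i)} is then $\fh(1,\cdot\,;\fg)$, with $\fg$ independent of $\cL$, and it determines the law of $\fg$.
\item $H_t(0)$ has limit law $F_{\rm GOE}(4^{1/3}r)$ if and only if $\Lambda_t(x)\to0$ in probability for every $x$. It has limit law $F_{\rm GUE}$ if and only if $\Lambda_t(x)\to-x^2$ in probability for every $x$.
\end{enumerate}
\end{thm}

\begin{ex}[\bf The stationary class]
The measure $e^{B(x)}dx$ satisfies (iii) with $\fg=\sqrt2B$. Hence $\mu$ yields the same limiting spatial process as Brownian data if and only if it satisfies (iii) with $\fg$ distributed as $\sqrt2B$.
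\end{ex}

\subsection{Recovering a barrier from Airy$_2$ hitting probabilities}

By \eqref{eq:X}, the one-point laws of the fixed point are the probabilities that $\cA$ stays below a barrier built from $h$. The converses above depend on being able to recover $h$ from these probabilities.

\begin{thm}\label{thm:inv}
Let $h_1,h_2\in\cU$.
\begin{enumerate}[label=\normalfont\arabic*.]
\item Suppose that $Q_1h_1$ and $Q_1h_2$ are less than $+\infty$ on a nonempty open interval $I$. If $X_{h_1}(1,x)$ and $X_{h_2}(1,x)$ have the same law for a dense set of $x\in I$, then $h_1=h_2$.
\item Suppose that $Q_th_1(0)$ and $Q_th_2(0)$ are less than $+\infty$ for $t$ in a nonempty open interval $J\subset(0,\infty)$. If $X_{h_1}(t,0)$ and $X_{h_2}(t,0)$ have the same law for a dense set of $t\in J$, then $\{h_1(y),h_1(-y)\}=\{h_2(y),h_2(-y)\}$ for every $y$.
\end{enumerate}
\end{thm}

The finiteness hypotheses cost nothing, because $X_h(t,x)=\infty$ almost surely when $Q_th(x)=\infty$.

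The closest earlier results are the following. The full Brownian scattering operator determines $h$ \cite{MQR}, but a one-point law is only a determinant of it. Quastel and Rodriguez \cite{QRo} prove uniqueness in the forward direction: the KP equation with initial condition $h$ determines the one-point laws. Ferrari and Vet\H o \cite[Thm.~1.3]{FV} compute the upper tail of $X_h(1,0)$ up to polynomial factors. At that precision one sees only $Q_1h$, and hence at most the concave majorant of $h(y)-y^2$.

To see beneath the majorant we study the moments $\ee\,e^{\sigma X_h(t,x)}$ as $\sigma\to\infty$, with errors smaller than every $e^{-N\sigma}$. At this precision only the trace of the kernel contributes, and the normalized moments solve a heat equation in $(t,x)$. We run this equation backwards by analytic continuation until $t$ is small, where $Q_th$ is close to $h$. Domination of moments by the trace was used by Das and Tsai \cite{DT} for the narrow wedge KPZ equation. Our heat equation is a Laplace transform of the linear evolution of the kernel found in \cite{MQR,KP}.

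\begin{rem}
\leavevmode
\begin{enumerate}[label=\arabic*.]
\item The interval $I$ in Theorems \ref{thm:seq} and \ref{thm:inv} cannot be reduced to a point. For every $\beta\in\R$, the profile $h(y)=2\beta y-\beta^2$ gives the GOE law at $(1,0)$.
\item Part 1 of Theorem \ref{thm:inv} fails for random profiles. An asymmetric periodic function, translated uniformly at random, has the same one-point laws as its mirror image.
\item The whole-line determinant of \cite[Thm.~1.19]{QR} requires $h(y)\le C+\kappa y^2$ with $\kappa<3/4$, and is expected there to extend to all $\kappa<1$. Appendix \ref{app} shows that its kernel diverges for $\kappa>3/4$. We therefore use determinants only for truncated data.
\item Two questions are left open. We do not classify single-point limits under centerings other than \eqref{eq:H}, such as those of \cite[Ex.~1.14]{QR}. Nor do we know whether part 2 of Theorem \ref{thm:inv} determines $h$ up to one global reflection.
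\end{enumerate}
\end{rem}

\section{Proofs of the criteria}

This section uses Theorem \ref{thm:inv} and Lemma \ref{lem:rate}. Both are proved in Section \ref{sec:inv}, independently of what follows.

\subsection{Preliminaries}

Set $\cL_t(y;s,x)=a^{-1}\big(\log Z(st,2a^2x|2a^2y)+\frac1{24}st\big)$, so that
\[
e^{H_t(s,x)}=\big\|e^{\cL_t(\cdot\,;s,x)}\big\|_{L^a(\mu_t)}\qquad(a\ge1).
\]
We use four known facts.
\begin{enumerate}[label=(K\arabic*)]
\item $\cL_t\to\cL$ in distribution, locally uniformly on $\R\times(0,\infty)\times\R$ \cite[Thm.~1.6]{Wu}.
\item The process $\cA^t(y)=\cL_t(0;1,y)+y^2$ is stationary. For fixed $(s,x)$, the process $y\mapsto\cL_t(y;s,x)+(x-y)^2/s$ has the law of $s^{1/3}\cA^{st}(s^{-2/3}(y-x))$. These follow from the shear, shift and reversal symmetries in \cite{AJRS}; see \cite[Prop.~1.1]{Wu}.
\item $\pp(\sup_{[0,1]}\cA^t\ge r)\le Ce^{-cr^{3/2}}$ for $r\ge0$, uniformly in $t\ge1$. This combines \cite[Thm.~1.11]{CG} and \cite[Thm.~1.3]{CGH}.
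\item There is a random $C<\infty$ with $|\cL(y;s,x)+(x-y)^2/s|\le Cs^{1/4}(1+|x|+|y|)$ for all $x,y$ and $s\le1$. This is a weak form of \cite[Cor.~10.7]{DOV}.
\end{enumerate}
The definitions give
\begin{equation}\label{eq:scale}
H_t(s,x)=s^{1/3}H_{st}(s^{-2/3}x),\qquad \Lambda_t(s,x)=s^{1/3}\Lambda_{st}(s^{-2/3}x),
\end{equation}
and $(x-y)^2\ge y^2/2-x^2$ gives
\begin{equation}\label{eq:ctrl}
\Lambda_t(s,x)\le x^2/s+\Lambda_t(k,0)\qquad\text{for }k\ge2s.
\end{equation}
In the setting of Theorem \ref{thm:seq}, call $(s,x)$ \emph{controlled} if $\limsup_n\Lambda_n(s,x')<\infty$ for all $x'$ near $x$. The first lemma is a variant of \cite[Lem.~1.4]{QR}.

\begin{lem}\label{lem:lap}
Suppose that $\nu_n$ has profile $h$. At controlled points, $\Lambda_n(s,x)\to Q_sh(x)<\infty$ and $H_n(s,x)\to\fh(s,x;h)$ in distribution in $[-\infty,\infty)$. The convergence is joint for finitely many such points.
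\end{lem}

\begin{proof}
By (K1) and Skorokhod's theorem we may assume that $\cL_{t_n}\to\cL$ almost surely. Fix a controlled $(s,x)$. Write $\ell_n=\cL_{t_n}(\cdot\,;s,x)$ and $\ell=\cL(\cdot\,;s,x)$, and let $\|\cdot\|_n$ be the norm of $L^{a_n}(\nu_n)$. Take $\psi_M\in C_c^+$ with $\psi_M\le1$ and $\psi_M=1$ on $[-M,M]$. Since $\ell_n\to\ell$ uniformly on the support of $\psi_M$,
\[
\|\psi_Me^{\ell_n}\|_n\xrightarrow[n\to\infty]{}\langle\psi_Me^\ell,h\rangle\xrightarrow[M\to\infty]{}e^{\fh(s,x;h)}.
\]
For the remainder we use the identity
\begin{equation}\label{eq:tilt}
-(x-y)^2+2\delta|x-y|=\delta^2+\max_\pm\{-(x\pm\delta-y)^2\}.
\end{equation}
For small $\delta>0$ it shows that $\|e^{(-(x-y)^2+2\delta|x-y|)/s}\|_n\le e^C$ for all large $n$. By (K2), (K3) and a union bound,
\[
\Xi_n=\sup_y\big\{\ell_n(y)+(x-y)^2/s-\delta|x-y|/s\big\}
\]
is bounded above in probability. In particular so is $H_n(s,x)\le\Xi_n+C$, whence $\fh(s,x;h)<\infty$. Minkowski's inequality gives
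\[
0\le e^{H_n(s,x)}-\|\psi_Me^{\ell_n}\|_n\le\exp\big(\Xi_n+C-\delta(M-|x|)/s\big).
\]
Letting $n\to\infty$ and then $M\to\infty$, we obtain $e^{H_n(s,x)}\to e^{\fh(s,x;h)}$ in probability. The same argument with $\ell_n(y)=-(x-y)^2/s$ treats $\Lambda_n$.
\end{proof}

The next lemma explains why no growth hypothesis is needed.

\begin{lem}\label{lem:lower}
There are constants $K,t_0$ such that, for every (possibly random) $\mu$, all $x,r\in\R$ and all $t\ge t_0$,
\[
\pp(\Lambda_t(x)>r)\le2\,\pp(H_t(x)>r-K).
\]
\end{lem}

\begin{proof}
Choose $K_0$ and $t_0\ge2$ so that $\pp(\cA^t(0)<-K_0)\le1/4$ for $t\ge t_0$. Condition on a value of $\mu$ with $\Lambda_t(x)>r$. The restriction of $e^{-a(x-y)^2}\mu_t(dy)$ to some compact interval has mass greater than $e^{ar}$. Normalize it to a probability measure $\pi$. By (K2) and Markov's inequality, with probability at least $1/2$ the set $\{y:\cL_t(y;1,x)+(x-y)^2\ge-K_0\}$ has $\pi$-measure at least $1/2$. On that event $H_t(x)>r-K_0-\log2$.
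\end{proof}

\begin{lem}\label{lem:cpt}
\leavevmode
\begin{enumerate}[label=\normalfont\arabic*.]
\item In the setting of Theorem \ref{thm:seq}, if $\limsup_n\Lambda_n(x)<\infty$ for some $x$, then a subsequence of $\nu_n$ has a profile.
\item Let $\mu$ be possibly random, with $\Lambda_t(0)$ bounded above in probability as $t\to\infty$. Every sequence $t_n\to\infty$ has a subsequence along which copies $\nu_n$ of $\mu_{t_n}$ can be coupled so that, almost surely, $\nu_n$ has a profile $\fg$ with $\fg(0)\ge0$ and every $(s,x)$ is controlled.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ run over the bounded open intervals with rational endpoints. In part 1 we have $a_n^{-1}\log\nu_n(B)\le\Lambda_n(x)+\sup_{y\in B}(x-y)^2$. Along a subsequence, therefore, the left side has a limit $\ell(B)\in[-\infty,\infty)$ for every $B$. Then $h(y)=\inf_{B\ni y}\ell(B)$ belongs to $\cU$. It satisfies the first bound in \eqref{eq:ldp} by a finite covering, and the second by inclusion.

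For part 2, regard the variables $a_t^{-1}\log\mu_t(B)$ and $\Lambda_t(k,0)$, $k\in\mathbb N$, as one random element of the compact space $[-\infty,\infty]^{\mathbb N}$. Pass to a subsequence that converges in distribution, and realize the convergence almost surely. Then sample $\nu_n$ from the conditional law of $\mu_{t_n}$ given these variables. By \eqref{eq:scale}, the limits of the $\Lambda_{t_n}(k,0)$ are almost surely less than $+\infty$. So \eqref{eq:ctrl} shows that every point is controlled, and the construction in part 1 gives a profile. If $0\in B$ then $\mu_t(B)\uparrow\mu(\R)>0$, which gives $\fg(0)\ge0$.
\end{proof}

We call any such $\fg$ a \emph{limit profile} of $\mu$. It is deterministic if $\mu$ is. Conditioning on the $\nu_n$ and applying Lemma \ref{lem:lap}, we see that $Q_s\fg(x)<\infty$ for all $(s,x)$, and that along the subsequence
\begin{equation}\label{eq:sub}
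H_{t_n}(s,x)\to\fh(s,x;\fg),\qquad\Lambda_{t_n}(s,x)\to Q_s\fg(x)
\end{equation}
in finite-dimensional distributions. Together with \eqref{eq:scale}, this shows that if $H_t(0)\to Y$ in distribution as $t\to\infty$, then every limit profile satisfies
\begin{equation}\label{eq:self}
\fh(s,0;\fg)\overset{d}{=}s^{1/3}Y\qquad\text{for all }s>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\emph{{\rm(ii)}$\Leftrightarrow${\rm(iii)}.} To get (ii) from (iii), apply \eqref{eq:ldp} to $\pm[1,c]$ and $\pm(1,c)$, with $r=2a^2$. Conversely, (ii) with $r=2a^2y_1$ and $c=y_2/y_1$ gives
\[
a^{-1}\log\mu_t(\pm[y_1,y_2])\to\max_{\pm[y_1,y_2]}\fs_b\qquad(0<y_1<y_2).
\]
Summing (ii) over dyadic intervals gives
\begin{equation}\label{eq:growth}
\mu([-r,r])\le Ce^{C\sqrt r}.
\end{equation}
Since $\mu\neq0$, all limit points of $a^{-1}\log\mu_t([-\ep,\ep])$ then lie in $[0,C\sqrt{2\ep}]$. These estimates imply \eqref{eq:ldp} for $\fs_b$.

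\emph{{\rm(iii)}$\Rightarrow${\rm(i)}.} By \eqref{eq:growth},
\[
e^{a\Lambda_t(0)}\le C\sum_{k\ge1}e^{-a(k-1)^2+Ca\sqrt{2k}}\le e^{C'a}\qquad(a\ge1).
\]
By \eqref{eq:scale} and \eqref{eq:ctrl} every point is controlled. Lemma \ref{lem:lap} gives (i) and the convergence of the space-time process.

\emph{{\rm(i)}$\Rightarrow${\rm(iii)}.} By Lemma \ref{lem:lower}, $\limsup\Lambda_t(0)<\infty$. Let $g$ be a limit profile, and put $g^\lambda(y)=\lambda^{-1}g(\lambda^2y)$ for $\lambda>0$. A change of variables in \eqref{eq:X}, followed by \eqref{eq:self}, gives
\[
X_{g^\lambda}(s,0)=\lambda^{-1}X_g(\lambda^3s,0)\overset d=s^{1/3}Y\overset d=X_g(s,0)\qquad\text{for all }s>0.
\]
By part 2 of Theorem \ref{thm:inv}, $\{g(\lambda^2y),g(-\lambda^2y)\}=\{\lambda g(y),\lambda g(-y)\}$ for all $y$ and $\lambda$. Since $0\le g(0)<\infty$, it follows that $g(0)=0$. It also follows that there are $\beta\ge\beta'$ in $[-\infty,\infty)$ with
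\[
\{g(y),g(-y)\}=\{\beta\sqrt y,\beta'\sqrt y\}\qquad\text{for all }y>0.
\]
If $\beta>\beta'$, the two sets $\{y>0:g(\pm y)\ge\beta\sqrt y\}$ are disjoint and cover $(0,\infty)$. By upper semicontinuity they are relatively closed, so one of them is empty. In all cases, then, $g$ is $\fs_{(\beta,\beta')}$ or $\fs_{(\beta',\beta)}$.

By \eqref{eq:self} and Theorem \ref{thm:inv}, the pair $\{\beta,\beta'\}$ is the same for all limit profiles. It remains to show that only one orientation occurs when $\beta>\beta'$. Fix a nonzero $\psi\in C_c^+$ supported in $(0,\infty)$. The function $t\mapsto\|\psi\|_{L^{a_t}(\mu_t)}$ is continuous, so its limit points as $t\to\infty$ form a connected set. The only candidates are $\langle\psi,\fs_{(\beta,\beta')}\rangle$ and $\langle\psi,\fs_{(\beta',\beta)}\rangle$, and these are different. Hence there is only one limit profile, and (iii) holds.

Finally, $X_{\fs_b}(s,0)=s^{1/3}X_{\fs_b}(1,0)$. So $F_b=F_{b'}$ implies $\{b_-,b_+\}=\{b'_-,b'_+\}$ by Theorem \ref{thm:inv}. The converse is the reflection symmetry of $\cA$. The corollary consists of the cases $b=(0,0)$ and $b=(-\infty,-\infty)$, with a dyadic summation in the second. \qed

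\subsection{Proof of Theorem \ref{thm:seq}}

Lemma \ref{lem:lap} shows that (ii) implies (i) and identifies the limit, which is real-valued because $h\not\equiv-\infty$.

Assume (i). By Lemma \ref{lem:lower}, $\limsup_n\Lambda_n(x)<\infty$ on $I$. By Lemma \ref{lem:cpt}, every subsequence has a further subsequence with some profile $h$. By Lemma \ref{lem:lap}, $Q_1h<\infty$ on $I$ and $X_h(1,x)$ has the limit law of $H_n(x)$ for each $x\in I$. In particular $h\not\equiv-\infty$. Part 1 of Theorem \ref{thm:inv} shows that $h$ does not depend on the subsequence, which proves (ii). The last assertion follows from the same theorem. \qed

\subsection{Proof of Theorem \ref{thm:random}}

\emph{Part 1.} Under each of the three conditions $\Lambda_t(0)$ is bounded above in probability; for (i) this is Lemma \ref{lem:lower}. Under (iii) all limit profiles have the same law, so \eqref{eq:sub} gives (i) and (ii).

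Assume (i), with limit process $Y(\cdot)$, and let $\fg$ be a limit profile. By \eqref{eq:scale} and \eqref{eq:sub}, $\fh(s,\cdot\,;\fg)$ has the finite-dimensional distributions of $s^{1/3}Y(s^{-2/3}\,\cdot)$. As a supremum of continuous functions, $\fh(s,\cdot\,;\fg)$ is lower semicontinuous. Therefore
\[
\sup_x\psi(x)e^{\fh(s,x;\fg)},\qquad\psi\in C_c^+,
\]
can be computed over rational $x$, and the joint laws of these suprema are determined by the law of $Y$.

We claim that the suprema converge almost surely to $\langle\psi,\fg\rangle$ as $s\to0$. By (K4), $\fh(s,x;\fg)\ge\fg(x)-o(1)$ locally uniformly in $x$. On the other hand, (K4), the bound $\fg(y)\le Q_1\fg(0)+y^2$ and upper semicontinuity give $\limsup_{s\to0}\fh(s,x_s;\fg)\le\fg(x)$ whenever $x_s\to x$. This proves the claim. So the law of $Y$ determines that of $\fg$. All limit profiles then have the same law, which is (iii). The proof that (ii) implies (iii) is identical, with $Q_s\fg$ in place of $\fh(s,\cdot\,;\fg)$.

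\emph{Part 2.} Let $h=\fs_{(0,0)}$ in the flat case and $h=\fs_{(-\infty,-\infty)}$ in the curved case. In both directions $\Lambda_t(0)$ is bounded above in probability. By \eqref{eq:sub} it suffices to show that either hypothesis forces every limit profile $\fg$ to equal $h$ almost surely.

Suppose that $H_t(0)$ has the stated limit. By \eqref{eq:self}, $X_\fg(s,0)\overset d=X_h(s,0)$ for all $s$. In the curved case $\fg\ge h$, since $\fg(0)\ge0$. In the flat case, Lemma \ref{lem:rate} gives
\[
\ee\,e^{\sigma Q_s\fg(0)}\le\sigma^Ce^{-s\sigma^3/12}\,\ee\,e^{\sigma X_h(s,0)}=e^{o(\sigma)}.
\]
So $Q_s\fg(0)\le0$ almost surely, and letting $s\to\infty$ gives $\fg\le h$. In either case $\pp(X_\fg(s,0)\le r\,|\,\fg)-\pp(X_h(s,0)\le r)$ has a fixed sign and mean zero. It therefore vanishes almost surely for all rational $s$ and $r$. Part 2 of Theorem \ref{thm:inv}, applied to each realization of $\fg$, gives $\fg=h$.

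Suppose instead that $\Lambda_t$ has the stated limit. Almost surely $Q_1\fg=Q_1h$ on the rationals, and hence everywhere, because $x^2+Q_1\fg(x)$ is finite and convex. If $Q_1\fg\equiv0$ then $\fg\le0$, and the supremum defining $Q_1\fg(x)$ is attained at some $y$ with $\fg(y)=(x-y)^2$. This forces $y=x$ and $\fg(x)=0$. If $Q_1\fg(x)=-x^2$ for all $x$, then $\fg(y)\le y^2-2xy$ for all $x$ and $y$. So $\fg=-\infty$ away from the origin, and $\fg(0)=0$. \qed

\section{The inverse problem for Airy$_2$ hitting probabilities}\label{sec:inv}

In this section we prove Theorem \ref{thm:inv}. From now on $t$ is the time variable of the fixed point. All the $X_h$ in \eqref{eq:X} are built from one Airy$_2$ process, so that $X_{h\vee h'}=X_h\vee X_{h'}$. Define
\[
V_h(t,x)=V_h(\sigma;t,x)=e^{-t\sigma^3/12}\,\ee\,e^{\sigma X_h(t,x)},\qquad\rho(f)=\limsup_{\sigma\to\infty}\sigma^{-1}\log|f(\sigma)|.
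\]
Call a compact set $D\subset(0,\infty)\times\R$ \emph{admissible} for $h$ if there are $C,c>0$ with
\begin{equation}\label{eq:adm}
h(y)-(x-y)^2/t\le C-c|y|\qquad\text{for all }(t,x)\in D,\ y\in\R.
\end{equation}
If $Q_{t_0}h(x_0)<\infty$ for some $x_0$, every compact subset of $(0,t_0)\times\R$ is admissible, and $Q_th(x)\downarrow h(x)$ as $t\downarrow0$ by upper semicontinuity. If $Q_1h<\infty$ on an open interval $I$, then \eqref{eq:tilt} shows that every compact subset of $\{1\}\times I$ is admissible.

We begin with the leading order of $V_h$. The argument is that of \cite[Lem.~2.1 and Thm.~1.3]{FV}, written for exponential moments.

\begin{lem}\label{lem:rate}
For $\sigma\ge2$ we have $V_h(t,x)\ge\sigma^{-C}e^{\sigma Q_th(x)}$, where $C$ depends only on $t$. If $D$ is admissible for $h$, then $\rho(\sup_DV_h)\le\sup_DQ_th(x)$. In particular, $\sigma^{-1}\log V_h(t,x)\to Q_th(x)$ at admissible points.
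\end{lem}

\begin{proof}
The variables $\cA(0)$ and $\Gamma=\sup_y\{\cA(y)-y^2\}$ have laws $F_{\rm GUE}(r)$ and $F_{\rm GOE}(4^{1/3}r)$. Both upper tails are $\exp(-\frac43r^{3/2}+O(\log r))$ \cite{BBD}. Hence $\ee\,e^{\sigma\cA(0)}$ and $\ee\,e^{\sigma\Gamma}$ are both $\exp(\sigma^3/12+O(\log\sigma))$. The lower bound follows by keeping a single $y$ in \eqref{eq:X} and optimizing over it.

For the upper bound let $I_k=[k\delta,(k+1)\delta]$ and $f_k=\sup_{y\in I_k}\{h(y)-(x-y)^2/t\}$. By stationarity, $\sup_{y\in I_k}t^{1/3}\cA(t^{-2/3}(y-x))$ is stochastically dominated by $t^{1/3}\Gamma+\delta^2/t$. Therefore, on $D$,
\[
V_h(t,x)\le\sigma^Ce^{\sigma\delta^2/t}\sum_ke^{\sigma f_k}\le\sigma^Ce^{\sigma\delta^2/t+(\sigma-1)Q_th(x)}\sum_ke^{f_k}.
\]
The last sum is bounded on $D$ by \eqref{eq:adm}. Let $\sigma\to\infty$ and then $\delta\to0$.
\end{proof}

Let $h^L$ equal $h$ on $[-L,L]$ and $-\infty$ elsewhere. Applying the lemma to the restriction of $h$ to $\{|y|\ge L\}$, we get, with the constants of \eqref{eq:adm},
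\begin{equation}\label{eq:trunc}
\rho\big(\sup\nolimits_D|V_h-V_{h^L}|\big)\le C-cL.
\end{equation}

For truncated data there is a much more precise description. Write
\[
q_\tau(y)=\sqrt{\sigma/(\pi\tau)}\;e^{-\sigma y^2/\tau}.
\]

\begin{prop}\label{prop:lin}
Let $L>0$ and let $h\in\cU$ equal $-\infty$ outside $[-L,L]$. For $\sigma\ge1$ there are finite non-negative measures $m_\sigma$ on $\R$, not depending on $(t,x)$, with the following property. For each compact $D\subset(0,\infty)\times\R$ there is $c>0$ such that, uniformly on $D$ as $\sigma\to\infty$,
\[
V_h(t,x)=\int q_{t-2L/\sigma}(x-y)\,m_\sigma(dy)+O(e^{-c\sigma^3}).
\]
\end{prop}

\begin{proof}
We may assume $h\not\equiv-\infty$. Consider a Brownian motion with variance $2$ per unit time, started from $z_1$ at time $-L$. Let $P(z_1,z_2)\,dz_2$ be the probability that it hits the hypograph of $h$ during $[-L,L]$ and lies in $dz_2$ at time $L$. For $\lambda>\max\{s/t,0\}$ let
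\[
S_s(w)=\frac1{2\pi\I}\int_{\lambda+\I\R}e^{tp^3/3-sp^2-pw}\,dp
=t^{-1/3}e^{-\frac{2s^3}{3t^2}-\frac{sw}t}\Ai(t^{-1/3}w+t^{-4/3}s^2).
\]
The KPZ fixed point formula \cite[Sec.~4 and Thm.~4.18]{MQR}, in the form given for compactly supported data in \cite[Sec.~1.1]{KP}, states that
\[
\pp(X_h(t,x)\le r)=\det(I-K_r).
\]
Here $K_r$ is the operator on $L^2(r,\infty)$ with kernel
\[
K(u,v)=\iint S_{L+x}(u-z_1)P(z_1,z_2)S_{L-x}(v-z_2)\,dz_1dz_2.
\]
In what follows, constants depend only on $h$, $L$ and $D$.

We first bound $K_r$. Let $\beta=\max h$ and let $\varphi$ be the centered Gaussian density of variance $4L$. We always have $P\le\varphi(z_1-z_2)$. When $z_1,z_2\ge\beta$, the reflection principle gives $P\le\varphi(z_1+z_2-2\beta)$. Since $z_1,z_2\ge\beta$ is equivalent to $z_1+z_2-2\beta\ge|z_1-z_2|$, in all cases
\[
P(z_1,z_2)^2\le\varphi(z_1-z_2)\,\varphi\big((z_1+z_2-2\beta)^+\big).
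\]
Thus for $\lambda\ge1/2$ the function $e^{\lambda(z_1+z_2)}P(z_1,z_2)$ has $L^1$ and $L^2$ norms at most $e^{C\lambda^2}$.

Next, with $p=\lambda+\I\omega$,
\begin{equation}\label{eq:fourier}
e^{\lambda w}S_s(w)=\frac1{2\pi}\int e^{tp^3/3-sp^2}e^{-\I\omega w}d\omega,\qquad
|e^{tp^3/3-sp^2}|=e^{t\lambda^3/3-s\lambda^2-(t\lambda-s)\omega^2}.
\end{equation}
If $t\lambda\ge s+1$, the function $e^{\lambda w}S_s(w)$ therefore has $L^2$ and $L^\infty$ norms at most $e^{t\lambda^3/3-s\lambda^2}$. Now write $K_r$ as the product of the three Hilbert--Schmidt operators with kernels
\[
\mathbf 1_{u>r}S_{L+x}(u-z_1)e^{-\lambda z_1},\qquad e^{\lambda(z_1+z_2)}P(z_1,z_2),\qquad e^{-\lambda z_2}S_{L-x}(v-z_2)\mathbf 1_{v>r}.
\]
We find that for all $r\in\R$, all $(t,x)\in D$ and all $\lambda\ge\lambda_0(L,D)$,
\begin{equation}\label{eq:trace}
\|K_r\|_1+|K(r,r)|\le\exp\big(\tfrac23t\lambda^3-2\lambda r+C\lambda^2\big),
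\end{equation}
and that $\tr K_r=\int_r^\infty K(u,u)\,du$.

We can now replace the determinant by the trace. Set $E(r)=\pp(X_h(t,x)>r)-\tr K_r$. If $\|K_r\|_1\le1$, the Fredholm expansion gives $|E(r)|\le\sum_{n\ge2}\|K_r\|_1^n/n!$. Otherwise $|E(r)|\le1+\|K_r\|_1$. In both cases $|E(r)|\le2\|K_r\|_1^2$. Using \eqref{eq:trace} with $\lambda=(\sigma+1)/4$ for $r>0$ and $\lambda=(\sigma-1)/4$ for $r<0$, we get
\[
\int\sigma e^{\sigma r}|E(r)|\,dr\le\exp\big(\tfrac1{48}t\sigma^3+C\sigma^2\big).
\]
The bound \eqref{eq:trace} with $\lambda=(\sigma\pm1)/2$ justifies Fubini's theorem in the trace term, and so
\begin{equation}\label{eq:mom}
\ee\,e^{\sigma X_h(t,x)}=\int e^{\sigma u}K(u,u)\,du+O\big(e^{t\sigma^3/48+C\sigma^2}\big).
\end{equation}

It remains to compute the integral. Put $f_\pm(w)=e^{\sigma w/2}S_{L\pm x}(w)$. By the $L^1$ and $L^2$ bounds above,
\[
\int e^{\sigma u}K(u,u)\,du=\iint e^{\sigma(z_1+z_2)/2}P(z_1,z_2)\Big[\int f_+(u-z_1)f_-(u-z_2)\,du\Big]dz_1dz_2.
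\]
The bracket is a Gaussian integral, as in Okounkov's formula for the Laplace transform of a product of two Airy functions \cite{Oko}. Indeed, by \eqref{eq:fourier} and Parseval's identity, with $p=\sigma/2+\I\omega$, it equals
\begin{align*}
\frac1{2\pi}\int&e^{t(p^3+\bar p^3)/3-(L+x)p^2-(L-x)\bar p^2+\I\omega(z_1-z_2)}d\omega\\
&=\frac{e^{t\sigma^3/12-L\sigma^2/2}}{2\pi}\int e^{-(t\sigma-2L)\omega^2+\I\omega(z_1-z_2-2\sigma x)}d\omega\\
&=\frac{e^{t\sigma^3/12-L\sigma^2/2}}{2\sigma}\;q_{t-2L/\sigma}\Big(x-\frac{z_1-z_2}{2\sigma}\Big).
\end{align*}
Let $m_\sigma$ be the image of the finite measure $(2\sigma)^{-1}e^{-L\sigma^2/2+\sigma(z_1+z_2)/2}P(z_1,z_2)\,dz_1dz_2$ under the map $(z_1,z_2)\mapsto(z_1-z_2)/(2\sigma)$. Dividing \eqref{eq:mom} by $e^{t\sigma^3/12}$ proves the proposition.
\end{proof}

To go backwards in time we use the classical \emph{two-constants theorem} \cite[Sec.~4.3]{Ran}, in the following form. Let $\Omega\subset\mathbb C$ be a rectangle or a half-plane, let $E\subset\Omega$ be a closed segment of positive length, and let $F\subset\Omega$ be compact. There is $\theta=\theta(\Omega,E,F)>0$ such that, whenever $f$ is holomorphic on $\Omega$ and $A,B\ge0$,
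\begin{equation}\label{eq:two}
|f|\le e^A\text{ on }\Omega\ \text{ and }\ |f|\le e^{-B}\text{ on }E\quad\Longrightarrow\quad|f|\le e^{A-\theta B}\text{ on }F.
\end{equation}

\begin{prop}\label{prop:back}
Let $W=V_{h_1}-V_{h_2}$.
\begin{enumerate}[label=\normalfont\arabic*.]
\item Under the hypotheses of part 1 of Theorem \ref{thm:inv}, $\rho(W(t,x))=-\infty$ for all $0<t<1$ and $x\in\R$.
\item Under the hypotheses of part 2, fix $t_1<t_2$ in $J$. Then $\rho(W(t,x)+W(t,-x))=-\infty$ for all $0<t<t_1$ and $x\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
In part 1 let $D=\{1\}\times I'$, where $I'\subset I$ is a compact interval of positive length. In part 2 let $D=[t_1,t_2]\times\{0\}$. The set $D$ and the target points $(t,\pm x)$ are admissible for $h_1$ and $h_2$, and $W$ vanishes on a dense subset of $D$. Fix $C_0>0$ larger than the suprema over $D$ of $Qh_1$ and $Qh_2$.

Given $N>0$, choose $L$ so large that the right side of \eqref{eq:trunc} is less than $-N$, for both functions, on $D$ and at the target points. Let $m^1,m^2$ be the measures of Proposition \ref{prop:lin} for $h_1^L,h_2^L$. Put $m=m^1-m^2$ and $\ep=2L/\sigma$, and define
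\[
U(s,z)=\int q_{s-\ep}(z-y)\,m(dy).
\]
Define $\bar U$ in the same way from $\bar m=m^1+m^2$. By Lemma \ref{lem:rate}, Proposition \ref{prop:lin} and the continuity of $U$, for all large $\sigma$,
\begin{equation}\label{eq:U}
\bar U\le e^{C_0\sigma}\text{ on }D,\qquad|U|\le e^{-N\sigma}\text{ on }D,\qquad|W-U|\le e^{-N\sigma}\text{ at }(t,\pm x).
\end{equation}
Note that $C_0$ does not depend on $N$.

\emph{Part 1.} Take $\sigma$ large enough that $\ep\le t/2$. For real $y$ and $\eta$ we have $|q_\tau(y+\I\eta)|=e^{\sigma\eta^2/\tau}q_\tau(y)$. So $U(1,\cdot)$ is entire, and
\begin{equation}\label{eq:strip}
|U(1,x'+\I\eta)|\le\exp\Big(\sigma C_0+\frac{\sigma\eta^2}{1-t/2}\Big)\qquad\text{for }x'\in I'.
\end{equation}
Let $x_0$ be the midpoint of $I'$ and let $R>0$. Apply \eqref{eq:two} in the rectangle with base $I'$ and $|\eta|<R+1$, with $E$ the middle third of $I'$. This gives $\theta_R>0$, independent of $N$ and $\sigma$, such that
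\begin{equation}\label{eq:small}
|U(1,x_0+\I\eta)|\le\exp\big(\sigma(C_0+2(R+1)^2-\theta_RN)\big)\qquad\text{for }|\eta|\le R.
\end{equation}
For $0<\tau'<\tau$ we have the Gaussian identity
\[
q_{\tau-\tau'}(x-y)=\int_\R q_{\tau'}\big(\eta+\I(x-x_0)\big)\,q_\tau(x_0+\I\eta-y)\,d\eta.
\]
For $x_0=x$ it is a direct computation, and the general case follows by shifting the contour. Take $\tau=1-\ep$ and $\tau'=1-t$, and integrate against $m$. The double integral converges absolutely, and we obtain
\[
|U(t,x)|\le e^{\sigma(x-x_0)^2/(1-t)}\int_\R q_{1-t}(\eta)\,|U(1,x_0+\I\eta)|\,d\eta.
\]
Use \eqref{eq:small} for $|\eta|\le R$ and \eqref{eq:strip} for $|\eta|>R$. With $\gamma=\frac1{1-t}-\frac1{1-t/2}>0$, and in view of \eqref{eq:U},
\[
\rho(W(t,x))\le\max\Big\{-N,\ \frac{(x-x_0)^2}{1-t}+C_0+\max\big\{2(R+1)^2-\theta_RN,\,-\gamma R^2\big\}\Big\}.
\]
Let $N\to\infty$ and then $R\to\infty$.

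\emph{Part 2.} The function $M(\zeta)=\int e^{-\sigma\zeta y^2}m(dy)$ is holomorphic for $\operatorname{Re}\zeta>0$, and
\[
U(s,0)=\sqrt{\sigma\zeta/\pi}\,M(\zeta)\qquad\text{when }\zeta=1/(s-\ep).
\]
Fix $\zeta_0\in(1/t_2,1/t_1)$ and a segment $E\subset(\zeta_0,1/t_1)$. For large $\sigma$, the values $1/(s-\ep)$ with $s\in[t_1,t_2]$ cover $[\zeta_0,1/t_1]$. So \eqref{eq:U} gives $|M|\le e^{-N\sigma}$ on $E$, and
\[
|M(\zeta)|\le\int e^{-\sigma\zeta_0y^2}\bar m(dy)\le e^{C_0\sigma}\qquad\text{for }\operatorname{Re}\zeta>\zeta_0.
\]
Let $d=(1/t-\zeta_0)/3>0$. By \eqref{eq:two}, $|M|\le e^{\sigma(C_0-\theta N)}$ on the disc $|\zeta-1/t|\le2d$, where $\theta>0$ is independent of $N$ and $\sigma$. For large $\sigma$ the point $\zeta_*=1/(t-\ep)$ is within $d$ of $1/t$, and Cauchy's estimates give
\[
\Big|\int y^{2k}e^{-\sigma\zeta_*y^2}m(dy)\Big|=\sigma^{-k}|M^{(k)}(\zeta_*)|\le k!\,(\sigma d)^{-k}e^{\sigma(C_0-\theta N)}.
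\]
On the other hand,
\[
U(t,x)+U(t,-x)=2\sqrt{\sigma\zeta_*/\pi}\;e^{-\sigma\zeta_*x^2}\int\cosh(2\sigma\zeta_*xy)\,e^{-\sigma\zeta_*y^2}m(dy).
\]
We may expand the hyperbolic cosine, since $\bar m$ is finite. Using $k!/(2k)!\le1/k!$, we bound the integral in absolute value by $\exp(\sigma(C_0-\theta N+4\zeta_*^2x^2/d))$. Hence
\[
\rho\big(W(t,x)+W(t,-x)\big)\le\max\{-N,\ C_0-\theta N+4x^2/(t^2d)\}.
\]
Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
In part 1, Proposition \ref{prop:back} shows that $V_{h_1}(t,x)$ and $V_{h_2}(t,x)$ differ by a superexponentially small amount when $t<1$. Their exponential rates therefore agree. By Lemma \ref{lem:rate}, this means $Q_th_1(x)=Q_th_2(x)$ for all $x$. Letting $t\to0$ gives $h_1=h_2$.

For part 2 write $\check h(y)=h(-y)$. The reflection symmetry of $\cA$ gives $V_h(t,-x)=V_{\check h}(t,x)$. Fix $x$ and $t<t_1$, and evaluate all functions at $(t,x)$. By Proposition \ref{prop:back}, the sums $\Sigma_i=V_{h_i}+V_{\check h_i}$ satisfy $\rho(\Sigma_1-\Sigma_2)=-\infty$. The exponential rate of $\Sigma_i$ is $Q_t(h_i\vee\check h_i)(x)$. Letting $t\to0$, we get
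\begin{equation}\label{eq:max}
h_1\vee\check h_1=h_2\vee\check h_2.
\end{equation}
To recover the smaller of the two values, we subtract the contribution of the larger. Since $X_{h\vee\check h}=X_h\vee X_{\check h}$,
\[
T_i:=\Sigma_i-V_{h_i\vee\check h_i}=e^{-t\sigma^3/12}\,\ee\exp\big(\sigma\min\{X_{h_i},X_{\check h_i}\}\big).
\]
It follows that $V_{h_i\wedge\check h_i}\le T_i\le\min\{V_{h_i},V_{\check h_i}\}$. By \eqref{eq:max}, $\rho(T_1-T_2)=-\infty$. Lemma \ref{lem:rate} now gives
\[
Q_t(h_1\wedge\check h_1)(x)\le\rho(T_1)=\rho(T_2)\le\min\{Q_th_2(x),Q_t\check h_2(x)\}.
\]
Letting $t\to0$ yields $h_1\wedge\check h_1\le h_2\wedge\check h_2$, and by symmetry equality holds. Together with \eqref{eq:max}, this proves the theorem.
\end{proof}

\appendix

\section{The threshold $3/4$ is sharp}\label{app}

Let $g(t)=-\kappa t^2$, and let $\tau$ be the first time that a Brownian motion with variance $2$ per unit time, started from $y<0$, reaches $g$. The kernel of \cite[Def.~1.17]{QR}, which enters their determinant for $\lambda_1,\lambda_2\le0$, is
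\begin{gather*}
\mathcal S^g(\lambda_1,\lambda_2)=\int_{-\infty}^0\Psi(\lambda_1,y)\Psi(\lambda_2,y)\,dy,\\
\Psi(\lambda,y)=\Ai(y-\lambda)-\ee_y\Big[e^{-\frac23\tau^3-(g(\tau)-\lambda)\tau}\Ai\big(g(\tau)-\lambda+\tau^2\big)\Big].
\end{gather*}

\begin{prop}
If $3/4<\kappa<1$, the integral defining $\mathcal S^g(\lambda_1,\lambda_2)$ diverges for all $\lambda_1,\lambda_2\le0$.
\end{prop}

\begin{proof}
Fix $\lambda\le0$. The quantity under the expectation is positive, because $g(\tau)-\lambda+\tau^2\ge0$. Let $y=-\kappa L^2$ with $L$ large. With probability at least $1/2$ the Brownian motion stays within distance $L$ of $y$ up to time $L+1$. On this event $\tau\in[L-1,L+1]$, since $g(L-1)>y+L$ and $g(L+1)<y-L$. The function $\Ai$ is bounded, and $\log\Ai(x)=-\frac23x^{3/2}+O(\log x)$ as $x\to\infty$. Hence
\[
\Psi(\lambda,y)\le C-\tfrac12\exp\big(\phi(\kappa)L^3-CL^2\big),\qquad\phi(\kappa)=\kappa-\tfrac23-\tfrac23(1-\kappa)^{3/2}.
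\]
The function $\phi$ is strictly increasing and $\phi(3/4)=0$. So $\Psi(\lambda,y)\to-\infty$ as $y\to-\infty$, and the integrand tends to $+\infty$.
\end{proof}

Thus the formula of \cite[Thm.~1.19]{QR} does not extend as written to all $\kappa<1$. This does not rule out a differently normalized determinant in that range.

\begin{thebibliography}{BCFV15}

\bibitem[AJRS22]{AJRS} T.~Alberts, C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. The Green's function of the parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255.

\bibitem[ACQ11]{ACQ} G.~Amir, I.~Corwin and J.~Quastel. Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions. \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem[BBD08]{BBD} J.~Baik, R.~Buckingham and J.~DiFranco. Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.} 280 (2008).

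\bibitem[BCFV15]{BCFV} A.~Borodin, I.~Corwin, P.~L. Ferrari and B.~Vet\H o. Height fluctuations for the stationary KPZ equation. \emph{Math. Phys. Anal. Geom.} 18 (2015).

\bibitem[CFS18]{CFS} S.~Chhita, P.~L. Ferrari and H.~Spohn. Limit distributions for KPZ growth models with spatially homogeneous random initial conditions. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem[CG20]{CG} I.~Corwin and P.~Ghosal. KPZ equation tails for general initial data. \emph{Electron. J. Probab.} 25 (2020). arXiv:1810.07129.

\bibitem[CGH21]{CGH} I.~Corwin, P.~Ghosal and A.~Hammond. KPZ equation correlations in time. \emph{Ann. Probab.} 49 (2021). arXiv:1907.09317.

\bibitem[CH16]{CH} I.~Corwin and A.~Hammond. KPZ line ensemble. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem[CLW16]{CLW} I.~Corwin, Z.~Liu and D.~Wang. Fluctuations of TASEP and LPP with general initial data. \emph{Ann. Appl. Probab.} 26 (2016).

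\bibitem[DT21]{DT} S.~Das and L.-C. Tsai. Fractional moments of the stochastic heat equation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem[DOV22]{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).

\bibitem[FV21]{FV} P.~L. Ferrari and B.~Vet\H o. Upper tail decay of KPZ models with Brownian initial conditions. \emph{Electron. Commun. Probab.} 26 (2021). arXiv:2007.13496.

\bibitem[Joh03]{Joh} K.~Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.} 242 (2003).

\bibitem[KPZ86]{KPZ} M.~Kardar, G.~Parisi and Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986).

\bibitem[MQR21]{MQR} K.~Matetski, J.~Quastel and D.~Remenik. The KPZ fixed point. \emph{Acta Math.} 227 (2021).

\bibitem[Oko02]{Oko} A.~Okounkov. Generating functions for intersection numbers on moduli spaces of curves. \emph{Int. Math. Res. Not.} (2002).

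\bibitem[QR19]{QR} J.~Quastel and D.~Remenik. How flat is flat in random interface growth? \emph{Trans. Amer. Math. Soc.} 371 (2019). arXiv:1606.09228.

\bibitem[QR22]{KP} J.~Quastel and D.~Remenik. KP governs random growth off a one dimensional substrate. \emph{Forum Math. Pi} 10 (2022). arXiv:1908.10353.

\bibitem[QRo26]{QRo} J.~Quastel and C.~A. Rodriguez. Airy path integral representation for the Kadomtsev--Petviashvili equation. arXiv:2611.31500.

\bibitem[QS23]{QS} J.~Quastel and S.~Sarkar. Convergence of exclusion processes and the KPZ equation to the KPZ fixed point. \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem[Ran95]{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem[Vir20]{Vir} B.~Vir\'ag. The heat and the landscape I. arXiv:2008.07241.

\bibitem[Wu23]{Wu} X.~Wu. The KPZ equation and the directed landscape. arXiv:2301.00547.

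\end{thebibliography}

\end{document}
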